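\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\bc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Exponential convergence to the NESS]{Exponential convergence to the non-equilibrium steady state for short energy cascade chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hani, Li, Nahmod and Staffilani constructed a non-equilibrium steady state (NESS) for a forced and damped three-mode reduction of the nonlinear Schr\"odinger equation. They required one bath to be very hot and the phase noise to be amplified at high energy, and they obtained polynomial convergence. We remove both requirements and prove exponential convergence for all temperatures and all damping strengths. We then attach Gibbs-preserving Langevin baths to the $n$-mode chain. For $n=3$ and $n=4$ there is again a unique, exponentially attracting NESS for all values of the parameters. For $n\ge6$ the corresponding exponential estimate is false.
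\end{abstract}

\section{Introduction}
In wave turbulence, a cascade is a statistically stationary regime in which forcing and damping act at the two ends of a range of frequencies, and the nonlinearity alone carries energy across the range \cite{Naz}. Such a regime should be an invariant measure of the forced and damped equation, called a \emph{non-equilibrium steady state} (NESS). Hani, Li, Nahmod and Staffilani \cite{HLNS} proposed to construct these measures for the resonant chain that Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} extracted from the cubic nonlinear Schr\"odinger (NLS) equation. The difficulty is that a mode with no bath attached could store unbounded energy, or could empty and cut the chain.

For three modes, \cite{HLNS} rules out both possibilities under restrictions on the baths and proves a polynomial rate of convergence. Its authors expect the rate to be exponential and a constant phase noise to suffice. They also raise the questions of Gibbs-preserving baths and of longer chains. Their Feynman--Kac method was developed further by Chu, Jiang and Li \cite{CJL}, who treat this model numerically. We know of no improvement of the theorem itself. Here we confirm both expectations, for all values of the parameters, and answer the two questions for chains of three and four modes.

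\subsection{Derivation of the reduced system}
Restricting the resonant part of NLS to the frequency sets of \cite{CKSTT} leaves $n$ complex amplitudes $\bc=(c_1,\dots,c_n)$. Put $I_j=|c_j|^2$, $M=\sum_jI_j$ and $c_0=c_{n+1}=0$. The amplitudes solve $\dot c_j=i\nabla_jH$, where
\begin{equation}\label{H}
\begin{split}
H&=\tfrac12M^2-\tfrac14\sum_jI_j^2+\sum_j\Re(c_j^2\bar c_{j+1}^2),\\
\nabla_jH&=2\partial_{\bar c_j}H=(2M-I_j)c_j+2(c_{j-1}^2+c_{j+1}^2)\bar c_j .
\end{split}
\end{equation}
Note that $\frac14\sum_jI_j^2\le H\le M^2$.

For $n=3$, let $\theta_j=2\arg(c_j/c_2)$ and rescale time by a factor $2$. Adding the baths of \cite{HLNS} gives, for $j\in\{1,3\}$,
\begin{equation}\label{A}
\begin{split}
\mathrm dI_j&=[2I_jI_2(\sin\theta_j-\gamma)+\gamma(T_j-I_j^3)]\dd t+\sqrt{\gamma T_jI_j/2}\dd B_j,\\
\mathrm dI_2&=-2I_2(I_1\sin\theta_1+I_3\sin\theta_3)\dd t,\\
\mathrm d\theta_j&=[(I_2-I_j)(1+2\cos\theta_j)-2I_{4-j}\cos\theta_{4-j}]\dd t+\sqrt\gamma\,g(I_2)\dd B_j' .
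\end{split}
\end{equation}
The four Wiener processes are independent, and the state space is $\Omega=(0,\infty)^3\times\T^2$. We assume the following about the weight $g$.

\smallskip
{\bf Assumption (G).} $g$ is smooth on $[0,\infty)$, $\inf g>0$, and there is a constant $C$ with $g(r)^2\le C(1+r)$ and $r|g'(r)|\le Cg(r)$.

\smallskip
This covers $g\equiv1$. It also covers the weight of \cite{HLNS}, which is $1$ on $[0,1]$ and $\sqrt r$ on $[2,\infty)$, when it is interpolated smoothly.

The baths in \eqref{A} do not preserve the Gibbs measure. We therefore also study the \emph{Langevin chain}
\begin{equation}\label{B}
\begin{aligned}
\mathrm dc_j&=(i-\gamma)\nabla_jH\dd t+\sqrt{2\gamma T_j}\dd W_j,&& j\in\{1,n\},\\
\mathrm dc_j&=i\nabla_jH\dd t,&& 1<j<n,
\end{aligned}
\end{equation}
where $W_1,W_n$ are independent standard planar Wiener processes. Its state space is $\Omega_n=\{\bc\in\C^n:\ c_j\ne0\text{ for }1<j<n\}$. When $T_1=T_n=T$, the Gibbs measure, with density proportional to $e^{-H/T}$, is invariant.

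\subsection{Statement of the results}
We write $P^t$ for the transition kernels, and $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$.

\begin{main}\label{T1}
Let $\gamma,T_1,T_3>0$ be arbitrary and let $g$ satisfy {\bf (G)}. Then \eqref{A} has a unique invariant probability measure $\pi$ on $\Omega$. For any $\kappa>0$ and $0<\alpha<1$, put
$$\cV=(1+I_2^{-\alpha})\,(e^{\kappa M}+I_1^{-1}+I_3^{-1}).$$
\begin{itemize}
\item We have $\pi(\cV)<\infty$, and there are $C,\lambda>0$ such that
$$\sup_{|f|\le\cV}|P^tf(x)-\pi(f)|\le C\,\cV(x)\,e^{-\lambda t}\qquad(x\in\Omega,\ t\ge0).$$
In particular, the convergence in total variation is exponential.
\item The threshold $\alpha=1$ is sharp: $\pi(I_2^{-p})=\infty$ for every $p>1$.
\end{itemize}
\end{main}

For the Langevin chain, put $\cV_{\alpha,\beta}=e^{\beta H}\big(1+\sum_{1<j<n}I_j^{-\alpha}\big)$.

\begin{main}\label{T2}
Let $n\in\{3,4\}$ and let $\gamma,T_1,T_n>0$ be arbitrary. Then \eqref{B} has a unique invariant probability measure $\pi$ on $\Omega_n$. There are $\alpha,\beta,C,\lambda>0$ such that $\pi(\cV_{\alpha,\beta})<\infty$ and
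\begin{equation}\label{expB}
\|P^t(x,\cdot)-\pi\|_{TV}\le C\,\cV_{\alpha,\beta}(x)\,e^{-\lambda t}\qquad(x\in\Omega_n,\ t\ge0).
\end{equation}
\end{main}

\begin{main}\label{T3}
Let $n\ge6$ and $\gamma,T_1,T_n,\alpha,\beta>0$, and let $\pi$ be any probability measure on $\Omega_n$. There is a constant $C$ such that, for all large $t$,
$$\sup_{x\in\Omega_n}\frac{\|P^t(x,\cdot)-\pi\|_{TV}}{\cV_{\alpha,\beta}(x)}\ge e^{-Ct^{2/3}}.$$
If $T_1=T_n$ and $\pi$ is the Gibbs measure, then $\int\|P^t(x,\cdot)-\pi\|_{TV}\,\pi(\mathrm dx)$ obeys the same lower bound. In that case \eqref{expB} fails with any $\pi$-integrable weight.
\end{main}

\subsection{Remarks on the results}
\begin{itemize}
\item Theorem 1 of \cite{HLNS} assumes that $T_3$ is large in terms of $T_1$ and $\gamma$, and gives a power-law rate. Its high-energy estimate is verified for small $\gamma$ and for the weight $\sqrt{I_2}$. Theorem \ref{T1} needs none of these restrictions, and includes the case $T_1=T_3$.

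\item The division into a high-energy and a low-energy problem, the fast phase dynamics at large $I_2$, and the broken system at $I_2=0$ all come from \cite{HLNS}. Our treatment of both problems is different.

\item At low energy we use Furstenberg's entropy argument \cite{Fur}; see \cite{Bax,BBP1} for stochastic flows. The passage from a positive transverse Lyapunov exponent to a drift condition follows the ideas of \cite{BS,CZH,BBP2} and of stochastic persistence theory \cite{Ben,HN}. The fact that volume preservation locates the critical negative moment is also in \cite{BS}.

\item At high energy we add averaging correctors to a conserved quantity, as is done for oscillator and rotor chains in \cite{HM09,CEP}. For \eqref{B} we combine a high-energy scaling limit, in the spirit of \cite{RT}, with positivity of entropy production \cite{EPR}. Theorem \ref{T3} is an instance of slow relaxation caused by breathers; compare \cite{HM09,CP}.

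\item We do not settle the Langevin chain with $n=5$, nor the existence of a NESS for $n\ge5$ and $T_1\ne T_n$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prelim} lists the results we quote. Section \ref{strategy} isolates two conditions, one at high and one at low energy, which are verified in Sections \ref{high} and \ref{low}. The theorems are proved in Section \ref{proofs}. Throughout, $C$ and $\lambda$ denote a large and a small positive constant that may change from line to line.

\section{Probability preliminary}\label{prelim}
Consider a non-explosive Stratonovich equation on a manifold, with smooth drift $X_0$, smooth noise fields $X_1,\dots,X_k$ and generator $\cL$. Put $\Gamma(f)=\frac12\sum_{l\ge1}(X_lf)^2$, so that $\cL e^f=e^f(\cL f+\Gamma(f))$. Solutions depend continuously on the initial point, in probability and locally uniformly in time.

\medskip
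{\bf A. Stochastic stability.} A set is \emph{small} for a Markov kernel $P$ if $P(x,\cdot)$ dominates a fixed nonzero measure for all $x$ in the set.

\begin{thm}[Harris; see \cite{HM11}]\label{harris}
Suppose that $V\ge1$, that $PV\le\frac12V+C$, and that all sublevel sets of $V$ are small. Then $P$ has a unique invariant probability measure $\pi$. Moreover $\pi(V)<\infty$, and $|P^kf-\pi(f)|\le Ce^{-\lambda k}V$ whenever $|f|\le V$.
\end{thm}

{\bf B. Hypoellipticity and support.} \emph{H\"ormander's condition} says that $X_1,\dots,X_k$ and their iterated brackets with $X_0,\dots,X_k$ span every tangent space. It implies that invariant measures have smooth densities, and that $P^t(x,\cdot)$ has a density which is smooth in both variables \cite{Hor,IK}. If smooth controls $v_l$ steer $\dot x=X_0+\sum_lv_lX_l$ from $x$ into an open set $O$ in time $t$, then $P^t(x,O)>0$ \cite{SV}.

\medskip
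{\bf C. Harnack's inequality.} Suppose that $\cL$ is elliptic, the manifold is connected, $q$ is smooth and $K$ is compact. Every solution $v\ge0$ of $\partial_tv=(\cL+q)v$ on $t>0$ satisfies
\begin{equation}\label{harnack}
\sup_Kv(t,\cdot)\le C\inf_Kv(t+1,\cdot)\qquad(t\ge1),
\end{equation}
with $C$ independent of $v$ and $t$ \cite[\S7.1.4]{Evans}.

\section{Proof strategy}\label{strategy}
\subsection{Main idea: two conditions}
We single out an interior mode, call its action $r$, and add the face $r=0$ to the state space. Both systems then become equations with smooth coefficients for $x=(r,y)\in\overline\Omega=[0,\infty)\times Y$, in which $\dot r=-hr$.

For \eqref{A} we take $r=I_2$, $Y=(0,\infty)^2\times\T^2$ and
$$h=2(I_1\sin\theta_1+I_3\sin\theta_3).$$
For \eqref{B} we write $c_2=\sqrt r\,e^{i\varphi}$, and $y$ consists of $\varphi\in\T$ and the other modes. By \eqref{H},
\begin{equation}\label{polar}
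h=4\Im\big((c_1^2+c_3^2)e^{-2i\varphi}\big),\qquad \dot\varphi=2M-r+2\Re\big((c_1^2+c_3^2)e^{-2i\varphi}\big).
\end{equation}
When $n=4$, the mode $c_3$ is treated in the same way after reflecting the chain. As in \cite{HLNS}, the process on the invariant face $\Omega^b=\{r=0\}$ is called the \emph{broken system}. We will verify two conditions.

\smallskip
{\bf (D)} There is a function $U\ge1$ with compact sublevel sets in $\overline\Omega$, with $h/U\to0$ at infinity, and with
$$\cL U\le-(\lambda_0+\alpha_0|h|)U+\phi$$
for some $\lambda_0,\alpha_0>0$ and some continuous, compactly supported $\phi\ge0$. Here $U$ is smooth; for \eqref{B} this means smooth in $\bc$.

\smallskip
{\bf (R)} Every invariant probability measure $\nu$ of the broken system satisfies $\nu(h)<0$.

\smallskip
Condition {\bf (D)} excludes explosion. Put
$$Z_t=\exp\int_0^th(x_s)\dd s,\qquad Q_\alpha^tf(x)=\E_x[Z_t^\alpha f(x_t)].$$
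Then $r_t=r_0/Z_t$, so $P^t(r^{-\alpha}f)=r^{-\alpha}Q^t_\alpha f$ for $r>0$. It\^o's formula, localization and Fatou's lemma give, for $0\le\alpha\le\alpha_0$,
\begin{gather}
Q^t_\alpha U\le e^{-\lambda_0t}U+\int_0^te^{-\lambda_0(t-s)}Q_\alpha^s\phi\dd s,\qquad P^tU\le e^{-\lambda_0t}U+C_0,\label{duhamel}\\
\E_x\Big[\exp\Big(\alpha_0\int_0^t|h(x_s)|\dd s\Big)U(x_t)\Big]\le e^{Ct}U(x).\label{crude}
\end{gather}
By \eqref{crude} and uniform integrability, $Q_\alpha^tf$ is continuous on $\overline\Omega$ if $\alpha<\alpha_0$ and $f$ is bounded and continuous. The final Lyapunov function will be comparable to $(1+r^{-\alpha})U$.

\subsection{Mechanism of energy transfer}
{\it High-energy setting.} When the interior is large, the end modes solve an almost linear equation on a fast time scale, and the interior acts on them as an external drive. On average a driven mode absorbs energy and passes it to its bath. A corrector turns this averaged statement into the pointwise inequality {\bf (D)}.

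{\it Low-energy setting.} In the broken system, $h$ is the divergence of the drift of the angles. Hence $Z_t$ is the Jacobian of a random diffeomorphism of a torus, and its average over the torus is $1$. By Jensen's inequality, $\log Z_t$ cannot drift upwards, and the noise forces it to drift downwards. The temperatures play no role in this argument.

\section{Dissipation of high energy}\label{high}
\subsection{The three-mode system}
In this subsection $r=I_2$, $S=I_1+I_3$ and $J_j=rI_j$. For $r\ge1$ put $\sigma(r)=\gamma g(r)^2/(2r)$. By {\bf (G)}, there is a constant $\sigma_*$ with
\begin{equation}\label{sigma}
1/(Cr)\le\sigma(r)\le\sigma_*,\qquad r|\sigma'(r)|\le C\sigma(r).
\end{equation}
For large $r$, the pair $(J_j,\theta_j)$ approximately has generator $r\cG_j$, where
$$\cG_j=[2J(\sin\theta-\gamma)+\gamma T_j]\partial_J+\tfrac14\gamma T_jJ\partial_J^2+\mathcal A,\qquad \mathcal A=(1+2\cos\theta)\partial_\theta+\sigma\partial_\theta^2 .$$

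\begin{lem}\label{chi}
There is a smooth function $\chi(\theta,\sigma)$ on $\T\times(0,\infty)$ with
$$\mathcal A\chi=2\sin\theta-\sigma\chi_\theta^2,\qquad|\chi|+|\chi_\theta|+\sigma|\chi_\sigma|\le C/\sigma .$$
\end{lem}
\begin{proof}
Let $\omega(\theta,s)=s+2\sin\theta-2\sin(\theta-s)$ and
$$v(\theta)=\frac1{2\pi}\int_0^{2\pi}e^{-\omega(\theta,s)/\sigma}\dd s .$$
Since $\omega_\theta+\omega_s=1+2\cos\theta$, we get $\sigma v'+(1+2\cos\theta)v=\frac\sigma{2\pi}(1-e^{-2\pi/\sigma})$. Differentiating in $\theta$ gives $\mathcal Av=2\sin\theta\;v$. Take $\chi=\log v$. The bounds hold because $\omega$ and $\omega_\theta$ are bounded.
\end{proof}

\begin{lem}\label{psi}
For $j\in\{1,3\}$ there is a smooth function $\psi_j(J,\theta,\sigma)$ such that, for $J\ge0$ and $0<\sigma\le\sigma_*$,
\begin{equation}\label{fastA}
\gamma T_j-2\gamma J+\cG_j\psi_j\le-\lambda(1+J+\sigma\chi_\theta^2).
\end{equation}
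The derivative $\partial_J\psi_j$ is bounded and vanishes for $J\ge C$. Moreover,
$$|\partial_\theta\psi_j|\le C(1+|\chi_\theta|),\qquad|\psi_j|+|\partial_\theta\psi_j|+\sigma|\partial_\sigma\psi_j|\le C/\sigma .$$
\end{lem}
\begin{proof}
We drop the index $j$. Put
$$k=\sigma+2\gamma,\quad k_*=\sigma_*+2\gamma,\quad a=\frac1{2\gamma k_*},\quad F=(1+a)\Big(1+\frac2k\sin\theta\Big).$$
A direct computation gives
$$(\mathcal A+2\sin\theta-2\gamma)F=(1+a)\Big(-2\gamma+\frac2k(2+\cos\theta)\Big)\ge-2\gamma+\frac1{k_*}.$$
Hence $\cG(JF)\ge(-2\gamma+1/k_*)J+\gamma TF$.

Given $0<\delta<1$, choose a smooth, compactly supported $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1/\delta]$ and $|J\zeta'|+|J^2\zeta''|\le\delta$. A slowly varying function of $\log J$ will do. Then
$$|\cG(\zeta JF)-\zeta\cG(JF)|+(1-\zeta)|F|\le C\delta J,$$
with $C$ independent of $\delta$. Define
$$\psi=-\zeta(J)JF+\frac{(1+a)\gamma T}k\,\chi .$$
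By Lemma \ref{chi}, the left side of \eqref{fastA} is at most
$$-\Big(2\gamma(1-\zeta)+\frac\zeta{k_*}-C\delta\Big)J+\gamma T\Big(1-F+\frac{2(1+a)}k\sin\theta\Big)-\frac{\gamma T}{k_*}\sigma\chi_\theta^2 .$$
The middle term equals $-a\gamma T$, so \eqref{fastA} holds once $\delta$ is fixed small enough. The remaining bounds follow from Lemma \ref{chi}.
\end{proof}

\begin{prop}\label{DA}
For every $\kappa>0$, system \eqref{A} satisfies {\bf (D)} with $\alpha_0=2$ and with $U$ comparable to $e^{\kappa M}+I_1^{-1}+I_3^{-1}$.
\end{prop}
\begin{proof}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Put
$$\Phi=M+\frac{\vartheta(r)}r\sum_{j}\psi_j(J_j,\theta_j,\sigma(r)).$$
By \eqref{sigma}, $\Phi-M$ is bounded. We have $\cL M=\gamma\sum_j(T_j-2J_j-I_j^3)$. Write the drift of $\theta_j$ as $r(1+2\cos\theta_j)+e_j$, so that $|e_j|\le3S$. For $r\ge1$,
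$$\cL\frac{\psi_j}r=\cG_j\psi_j+\frac1r\Big(h\psi_j-(\gamma I_j^2+h)J_j\partial_J\psi_j+e_j\partial_\theta\psi_j-hr\sigma'\partial_\sigma\psi_j\Big).$$
The last term is $O(S)$. Indeed $|h|\le2S$ and $1/\sigma\le Cr$, while $I_j$ and $J_j$ are bounded wherever $\partial_J\psi_j\ne0$. For $r\ge2$ we also have
\begin{align*}
\Gamma(\Phi)&=\sum_j\Big(\frac{\gamma T_j}4I_j(1+\partial_J\psi_j)^2+\frac\sigma r(\partial_\theta\psi_j)^2\Big)\\
&\le CS+\frac Cr\sum_j\big(1+\sigma\chi_\theta(\theta_j,\sigma)^2\big).
\end{align*}
Now use \eqref{fastA} and $J_1+J_3=rS$. There is an $r_\kappa$ such that, for $r\ge r_\kappa$,
\begin{equation}\label{PhiA}
\cL\Phi+\kappa\Gamma(\Phi)\le-\lambda-4S/\kappa .
\end{equation}
For $r\le r_\kappa$, the same formulas bound the left side by $C_\kappa(1+S)-\gamma(I_1^3+I_3^3)$. Thus \eqref{PhiA} holds whenever $M$ is large, and
$$\cL e^{\kappa\Phi}\le-(\kappa\lambda+4S)e^{\kappa\Phi}+C\quad\text{on }\overline\Omega .$$
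Finally,
\begin{align*}
\cL I_j^{-1}&=-\tfrac12\gamma T_jI_j^{-2}-2r(\sin\theta_j-\gamma)I_j^{-1}+\gamma I_j\\
&\le-(1+4S)I_j^{-1}+C(1+M)^2 .
\end{align*}
The polynomial is absorbed by $\frac12\kappa\lambda e^{\kappa\Phi}+C$. So $U=e^{\kappa\Phi}+I_1^{-1}+I_3^{-1}$ satisfies $\cL U\le-(\lambda+2|h|)U+C$. Its sublevel sets are compact, and a constant multiple of $U$ satisfies {\bf (D)}.
\end{proof}

\subsection{The Langevin chain}\label{highB}
In this subsection $j$ ranges over $\{1,n\}$, and $j^*$ is the interior neighbour of $j$. Put
$$\bc'=(c_2,\dots,c_{n-1}),\quad N=|\bc'|^2,\quad S=I_1+I_n,\quad H'(\bc')=H(0,\bc',0).$$
With $e_l$ the coordinate vectors, the interior modes solve
\begin{equation}\label{interior}
\dot\bc'=i\nabla H'(\bc')+2i\Big(S\bc'+\sum_jc_j^2\,\bar c_{j^*}e_{j^*}\Big).
\end{equation}
Let $\cD=\sum_j|\nabla_jH|^2$. By \eqref{H}, the Laplacian of $H$ in $c_j$ is $4M$, and $|\nabla_jH|\ge I_j^{3/2}$. Hence
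\begin{equation}\label{LH}
\cL H=4\gamma(T_1+T_n)M-\gamma\cD,\qquad\Gamma(H)\le C\cD,\qquad\tfrac14S^3\le\cD\le CM^2S .
\end{equation}
In particular, there is no explosion for any $n$.

When $S\ll N$, the variables $u=\bc'/\sqrt N$ and $z_j=\sqrt Nc_j$ approximately solve, in the fast time $s=Nt$,
\begin{equation}\label{limit}
\dot u=i\nabla H'(u),\quad|u|=1,\qquad\mathrm dz_j=(i-\gamma)K_jz_j\dd s+\sqrt{2\gamma T_j}\dd W_j .
\end{equation}
Here $K_jz=2z+2u_{j^*}^2\bar z$, which we regard as a real symmetric $2\times2$ matrix of trace $4$. Let $\cG$ be the generator of \eqref{limit}, and put $q(u,z)=\gamma\sum_j(4T_j-|K_jz_j|^2)$.

\begin{lem}\label{second}
Let $n\in\{3,4\}$. There is a function $\Psi(u,z)=a(u)+\sum_j\langle z_j,A_j(u)z_j\rangle$, with $a$ and the matrices $A_j$ smooth on the unit sphere, such that
$$q+\cG\Psi\le-\lambda(1+|z|^2).$$
\end{lem}
\begin{proof}
Let $R_j(s,t)$ be the propagator of $\dot z=(i-\gamma)K_j(s)z$, and let $\Sigma_j(s)$ be the covariance of $z_j(s)$ when $z_j(0)=0$. Then
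$$e^{s\cG}q=\sum_j\big(q_j(s)-\gamma|K_j(s)R_j(s,0)z_j|^2\big),\qquad q_j=\gamma\big(T_j\tr K_j-\tr(K_j\Sigma_jK_j)\big).$$
For an integer $\Lambda\ge3$, put $\Psi=\int_0^\Lambda(1-s/\Lambda)e^{s\cG}q\dd s$. This function has the required form, and
\begin{equation}\label{avg}
q+\cG\Psi=\frac1\Lambda\int_0^\Lambda e^{s\cG}q\dd s .
\end{equation}
The constants below do not depend on $u(0)$, $t$ or $\Lambda$.

{\it Step 1: the drive is never constant.} By \eqref{H} and $|u|=1$, each component satisfies $\Im(\bar u_l\dot u_l)\ge|u_l|^4$. So $K_j$ can be constant on a time interval only if $u_{j^*}=0$ there. This has two consequences. First,
\begin{equation}\label{obs}
\int_t^{t+1}|K_j(s)R_j(s,t)z|^2\dd s\ge\lambda|z|^2 .
\end{equation}
Indeed, if the integral vanished for some $z\neq0$, then $R_j(s,t)z=z$ and $K_j(s)z=0$, so $u_{j^*}^2=-z/\bar z$ would be a nonzero constant. Compactness of the sphere gives the uniform bound. Second, $u_2$ and $u_{n-1}$ cannot both vanish, because $n\le4$. By compactness again, the distance in $L^2(t,t+1)$ from $(K_1,K_n)$ to the constant pairs is at least $\lambda$.

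{\it Step 2: entropy production.} Since $K_j$ is bounded, $\Sigma_j(s)\ge\lambda\,\mathrm{Id}$ for $s\ge1$. Put $D_j=K_j-T_j\Sigma_j^{-1}$, and let $\mathsf J$ be the matrix of multiplication by $i$. The covariance equation becomes
\begin{align*}
\dot\Sigma_j&=(\mathsf J-\gamma)K_j\Sigma_j-\Sigma_jK_j(\mathsf J+\gamma)+2\gamma T_j\mathrm{Id}\\
&=(\mathsf J-\gamma)D_j\Sigma_j-\Sigma_jD_j(\mathsf J+\gamma).
\end{align*}
It gives $\frac{\mathrm d}{\mathrm ds}\log\det\Sigma_j=-2\gamma\tr D_j$, and therefore
\begin{equation}\label{entropy}
q_j=\frac{T_j}2\frac{\mathrm d}{\mathrm ds}\log\det\Sigma_j-\gamma\tr(D_j\Sigma_jD_j).
\end{equation}
It also gives $|\frac{\mathrm d}{\mathrm ds}\Sigma_j^{-1}|\le C|D_j|$ for $s\ge1$. Consequently $\|K_j-T_j\Sigma_j(t)^{-1}\|\le C\|D_j\|$ in $L^2(t,t+1)$ for $t\ge1$. By Step 1,
$$\sum_j\int_t^{t+1}\tr(D_j\Sigma_jD_j)\dd s\ge\lambda\qquad(t\ge1).$$

{\it Step 3: summation.} On $[0,1]$ we use $q_j\le4\gamma T_j$. On $[1,\Lambda-1]$ we use \eqref{entropy}. On $[\Lambda-1,\Lambda]$ we use \eqref{obs} and $\Sigma_j(s)\ge R\,\Sigma_j(\Lambda-1)R^{\mathsf T}$, where $R=R_j(s,\Lambda-1)$. The result is
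$$\sum_j\int_0^\Lambda q_j\dd s\le C-\lambda\Lambda+\sum_j\Big(\frac{T_j}2\log\det\Sigma_j(\Lambda-1)-\lambda\tr\Sigma_j(\Lambda-1)\Big).$$
The last sum is bounded above by a constant. Fix $\Lambda$ so large that the right side is at most $-1$. The lemma now follows from \eqref{avg} and from \eqref{obs} with $t=0$.
\end{proof}

\begin{prop}\label{DB}
Let $n\in\{3,4\}$. For every sufficiently small $\beta>0$, system \eqref{B} satisfies {\bf (D)} with a function $U_\beta$ such that $C^{-1}e^{\beta H/2}\le U_\beta\le Ce^{2\beta H}$.
\end{prop}
\begin{proof}
We work on $\{M\ge1\}$ and put $w=1+MS$. Let $\vartheta$ be smooth, with $\vartheta=1$ on $[0,\frac14]$ and $\vartheta=0$ on $[\frac12,1]$. Define $\tilde\Psi=\vartheta(S/M)\Psi(u,z)$. This is a sum of two smooth functions of $\bc\ne0$, homogeneous of degrees $0$ and $4$.

Suppose that $S\le M/4$. The drift of $\bc'$ differs from $i\nabla H'$ by $O(S\sqrt N)$, and the drift of $c_j$ differs from $(i-\gamma)NK_jc_j$ by $O(S|c_j|)$. Without these differences we would have $\cL\tilde\Psi=N\cG\Psi$. Since $|\nabla_{\bc'}\tilde\Psi|\le Cw/\sqrt N$ and $|\nabla_j\tilde\Psi|\le CN|c_j|$, we obtain
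\begin{equation}\label{approx}
|\cL\tilde\Psi-N\cG\Psi|+|\cL H-Nq|\le CSw\qquad(S\le M/4).
\end{equation}
These estimates, together with homogeneity in the region $S\ge M/4$, give
$$|\tilde\Psi|\le Cw,\qquad|\cL\tilde\Psi|+\Gamma(\tilde\Psi)\le CMw .$$
The drift of each $c_l$ is $O(M|c_l|)$, so also $|\cL w|+\Gamma(w)\le CMw$.

For $0<\eta<1$, put $\zeta=w^{-\eta}$ and $\Phi=H+\zeta\tilde\Psi$. With $C$ independent of $\eta$, the preceding bounds give
$$|\cL(\zeta\tilde\Psi)-\zeta\cL\tilde\Psi|\le C\eta\zeta Mw,\qquad\Gamma(\Phi)\le C(\cD+\zeta Mw),\qquad1-\zeta\le\eta\zeta w .$$
Let $\delta\le1/4$. On $\{S\le\delta M\}$, split $\cL H=\zeta\cL H+(1-\zeta)\cL H$. By Lemma \ref{second}, \eqref{approx} and \eqref{LH},
$$\cL\Phi\le-(\lambda-C\delta-C\eta)\zeta Mw-\gamma(1-\zeta)\cD .$$
Fix $\delta$ and $\eta$ so that the first bracket is positive. Since $\zeta\cD\le C\zeta Mw$, we conclude that
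\begin{equation}\label{PhiB}
\cL\Phi\le-\lambda(\cD+\zeta Mw).
\end{equation}
On $\{S\ge\delta M\}$ we have $\cD\ge\lambda Mw$, and $\zeta\to0$ uniformly as $M\to\infty$. There $\cL\Phi\le CM-\gamma\cD+C\zeta Mw$, so \eqref{PhiB} also holds when $M$ is large.

Extend $\Phi$ smoothly to $\{M\le1\}$. For small $\beta$ and large $M$, the bound on $\Gamma(\Phi)$, \eqref{PhiB} and $\zeta w\ge1$ give
$$\cL e^{\beta\Phi}\le-\lambda\beta Me^{\beta\Phi}.$$
Finally, $|h|\le4M$ and $|\Phi-H|\le Cw^{1-\eta}=o(H)$. So a constant multiple of $e^{\beta\Phi}$ has the required properties.
\end{proof}

\section{Recovery of low energy}\label{low}
\subsection{Main conclusion based on the broken system}
In this subsection we assume {\bf (D)}.

\begin{lem}\label{face}
If {\bf (R)} holds, then for every sufficiently small $\alpha>0$ there are $C,\lambda>0$ with
\begin{equation}\label{decay}
Q_\alpha^tU\le Ce^{-\lambda t}U\quad\text{on }\Omega^b\qquad(t\ge0).
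\end{equation}
\end{lem}
\begin{proof}
We claim that there is a time $t_*$ with $e^{-\lambda_0t_*}\le1/8$ and
\begin{equation}\label{logZ}
\E_y\log Z_{t_*}\le-C_0-2+U(y)/8\qquad(y\in\Omega^b).
\end{equation}
Otherwise the inequality fails along a sequence $(t_k,y_k)$ with $t_k\to\infty$. Since $|h|\le\lambda_0U/16+C$, the second bound in \eqref{duhamel} gives $\E_y\log Z_t\le U(y)/16+Ct$. Hence $U(y_k)\le Ct_k$, and the measures
$$\nu_k=\frac1{t_k}\int_0^{t_k}P^s(y_k,\cdot)\dd s$$
satisfy $\nu_k(U)\le C$. A subsequence converges weakly to an invariant probability measure $\nu$ on $\Omega^b$. Because $h/U\to0$ at infinity, $\nu(h)=\lim\nu_k(h)\ge0$. This contradicts {\bf (R)} and proves the claim.

Now expand $Z_{t_*}^\alpha$ in $\alpha$, bounding the remainders by \eqref{crude}. For small $\alpha$ we get, on $\Omega^b$,
\begin{align*}
Q_\alpha^{t_*}(1+\alpha U)&\le1+\alpha\,\E_y\log Z_{t_*}+\alpha P^{t_*}U+C\alpha^2U\\
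&\le1-2\alpha+\alpha(\tfrac14+C\alpha)U\le(1-2\alpha)(1+\alpha U).
\end{align*}
Iterate this, and use \eqref{crude} for the intermediate times.
\end{proof}

\begin{prop}\label{drift}
Suppose that \eqref{decay} holds for some $0<\alpha<\alpha_0$. Then for every sufficiently large $t$ there is a constant $C_t$ with
$$P^t(r^{-\alpha}U)\le\tfrac12r^{-\alpha}U+C_tU\quad\text{on }\{r>0\}.$$
\end{prop}
\begin{proof}
Let $F_t=\int_0^te^{-\lambda_0(t-s)}Q^s_\alpha\phi\dd s$. Take $t$ so large that $e^{-\lambda_0t}\le1/4$ and, by \eqref{decay}, $F_t\le U/8$ on $\Omega^b$. The function $F_t$ is continuous, and $F_t\le C_tU^{\alpha/\alpha_0}$ by Jensen's inequality and \eqref{crude}. So $\{F_t\ge U/4\}$ is compact and does not meet $\Omega^b$. It therefore lies in $\{r\ge r_*\}$ for some $r_*>0$. For $r<r_*$, \eqref{duhamel} gives $Q^t_\alpha U\le U/2$. For $r\ge r_*$, use \eqref{crude}.
\end{proof}

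\subsection{Results for the broken system I: repulsion}
For \eqref{B} with $n=4$, the face $\Omega^b$ is the union of two invariant manifolds, $\{c_3=0\}$ and $\{c_3\ne0\}$. We call them \emph{strata}. In the other cases $\Omega^b$ is a single stratum.

\begin{lem}\label{brackets}
System \eqref{A} satisfies H\"ormander's condition on $\Omega$, and its broken system is elliptic. For $n\in\{3,4\}$, system \eqref{B} satisfies H\"ormander's condition on $\Omega_n$ and on each stratum.
\end{lem}
\begin{proof}
In \eqref{A} the noise fields span the $y$ directions. Let $X=\sqrt\gamma g(r)\partial_{\theta_1}$. Up to sign, the $r$ components of $[X,X_0]$ and $[X,[X,X_0]]$ are $2\sqrt\gamma\,g\,rI_1\cos\theta_1$ and $2\gamma g^2rI_1\sin\theta_1$. They do not vanish together on $\Omega$.

In \eqref{B} the noise fields are constant and span the $c_1$ and $c_n$ directions. Write $c_1=a+ib$. The fields $(\partial_a^2-\partial_b^2)X_0$ and $\partial_a\partial_bX_0$ are combinations of brackets. By \eqref{interior}, their interior components are $8i\bar c_2e_2$ and $-4\bar c_2e_2$, which span the $c_2$ directions when $c_2\ne0$. On $\Omega^b$ these components become $8\cos2\varphi\,\partial_\varphi$ and $4\sin2\varphi\,\partial_\varphi$, which span the $\varphi$ direction. If $n=4$ and $c_3\ne0$, the same brackets formed with $c_4$ give the $c_3$ directions.
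\end{proof}

Write points of $\Omega^b$ as $y=(\xi,\vartheta)$ with $\vartheta$ in a torus. For \eqref{A} take $\vartheta=(\theta_1,\theta_3)$, and for \eqref{B} take $\vartheta=\varphi$. In both cases $\xi_t$ is an autonomous diffusion, and the noise acting on $\vartheta$ is additive or absent. By \eqref{A} and \eqref{polar}, the drift of $\vartheta$ has $\vartheta$-divergence equal to $h$. So, for fixed $\xi_0$ and fixed noise, $\vartheta_0\mapsto\vartheta_t$ is a diffeomorphism with Jacobian $Z_t$. For $f\ge0$, a change of variables gives
\begin{equation}\label{liouville}
\int Q_1^tf(\xi,\vartheta)\dd\vartheta=\E_\xi\int f(\xi_t,\vartheta)\dd\vartheta,
\end{equation}
where $\mathrm d\vartheta$ is normalized Lebesgue measure. Let $\nu$ be an invariant probability measure on $\Omega^b$, and let $m$ be the product of its $\xi$-marginal and $\mathrm d\vartheta$. Then \eqref{liouville} implies
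\begin{equation}\label{minv}
m(Q_1^tf)=m(f).
\end{equation}

\begin{prop}\label{R}
Condition {\bf (R)} holds for \eqref{A}, and for \eqref{B} with $n\in\{3,4\}$.
\end{prop}
\begin{proof}
Let $\nu$ be invariant. By \eqref{duhamel}, $\nu(U)<\infty$, so $h$ is integrable. We may assume that $\nu$ lives on one stratum. By Lemma \ref{brackets}, it has a smooth density $\rho$ there. Put $O=\{\rho>0\}$. Let $f=\rho/\int\rho\dd\vartheta$ on $O$ and $f=0$ elsewhere. Then $\nu=fm$, and $f$ is smooth and positive on $O$.

Run the stationary process with law $\nu$ and put $\Xi_t=Z_tf(y_t)/f(y_0)$. By \eqref{minv},
$$\E\,\Xi_t=\int_OQ_1^tf\dd m\le m(f)=1 .$$
In particular, $\Delta=\log f(y_t)-\log f(y_0)=\log\Xi_t-\log Z_t$ has an integrable positive part. Truncating $\log f$ at $\pm k$ gives variables $\Delta_k$ of mean zero with $\Delta_k^\pm\uparrow\Delta^\pm$. Hence $\Delta$ is integrable and has mean zero. It follows that
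$$t\,\nu(h)=\E\log\Xi_t\le\E\,\Xi_t-1\le0 .$$

Suppose that $\nu(h)=0$. Then $\Xi_t=1$ almost surely for every $t$, so $Z_tf(y_t)$ is constant until the process leaves $O$. By It\^o's formula,
$$\Gamma(f)=0\quad\text{and}\quad\cL f+hf=0$$
at $\nu$-almost every point, and by continuity on all of $O$.

For \eqref{A}, ellipticity makes $f$ locally constant. Then $h$ vanishes on an open set, which is false. For \eqref{B}, $f$ is locally independent of $c_1$ and $c_n$. By \eqref{polar} and \eqref{interior}, locally and as a function of $c_1$,
$$\cL f+hf=A+A'|c_1|^2+2\Re(c_1^2e^{-2i\varphi})\,\partial_\varphi f+4\Im(c_1^2e^{-2i\varphi})\,f,$$
with $A,A'$ independent of $c_1$. The four functions of $c_1$ appearing here are linearly independent on every open set. Hence $f=0$ on $O$, a contradiction.
\end{proof}

\subsection{Results for the broken system II: the critical exponent}
We now consider only \eqref{A}, for which $\alpha_0=2$. The broken system has an invariant probability measure by \eqref{duhamel}; fix one, with its associated measure $m$. If $f\ge0$ is bounded and continuous and $\alpha<2$, then $Q^t_\alpha f$ solves $\partial_tv=(\cL+\alpha h)v$ on $\Omega^b$, so \eqref{harnack} applies to it.

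\begin{prop}\label{sharp}
For \eqref{A}, the estimate \eqref{decay} holds for every $0<\alpha<1$. If $1<p<2$, there are $t_*,r_*>0$ and a compact set $K\subset Y$ with nonempty interior such that $D=(0,r_*]\times K$ satisfies
\begin{equation}\label{grow}
P^{t_*}(r^{-p}\mathbf 1_D)\ge2r^{-p}\mathbf 1_D .
\end{equation}
\end{prop}
\begin{proof}
Let $K\subset\Omega^b$ be compact, with $m(K)>0$ and $\phi=0$ on $\Omega^b\setminus K$. By \eqref{harnack} and \eqref{minv}, we have $\sup_KQ_1^t\phi\le Cm(\phi)/m(K)$ for $t\ge1$. For $t\le1$ this supremum is bounded by \eqref{crude}. Until the process hits $K$, $Z_tU(y_t)$ is a supermartingale. The strong Markov property therefore gives $Q^t_1\phi\le CU$ on $\Omega^b$, uniformly in $t$. By \eqref{duhamel},
$$Q_1^tU\le CU\quad\text{on }\Omega^b\qquad(t\ge0).$$
Lemma \ref{face} and Proposition \ref{R} give \eqref{decay} for small $\alpha$. H\"older's inequality between this bound and the last display extends \eqref{decay} to all $\alpha\in(0,1)$.

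For the second claim, fix a continuous, compactly supported $f:Y\to[0,1]$ with $m(f)>0$. Choose a compact set $K=K'\times\T^2$ containing its support, with $m(K^c)\le m(f)/2$. By \eqref{liouville}, $\int_{K^c}Q_1^t1\dd m=m(K^c)$. So \eqref{minv} gives
$$\int_KQ_1^tf\dd m\ge m(f)/2 .$$
On the other hand, $\int_KQ^t_{1/2}f\dd m\to0$ by the first claim. H\"older's inequality then forces $\int_KQ_p^tf\dd m\to\infty$. By \eqref{harnack}, $\inf_KQ_p^{t_*}f\ge4$ for some $t_*$.

Regard $f$ as a function on $\overline\Omega$. By continuity, $Q_p^{t_*}f\ge3$ on $[0,r_*]\times K$ for some $r_*>0$. The event $\{Z_{t_*}<1\}$ contributes at most $1$ to this expectation, and off that event $r$ has not increased. This proves \eqref{grow}.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
\subsection{Accessibility of the small set}
\begin{lem}\label{small}
Consider \eqref{A} on $\Omega$, or \eqref{B} on $\Omega_n$ with $n\in\{3,4\}$. For every $t_0>0$, every point $x$ and every nonempty open set $O$, we have $P^{t_0}(x,O)>0$. Every compact set is small for $P^{t_0}$.
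\end{lem}
\begin{proof}
We solve the control problem of Section \ref{prelim}.

In \eqref{A} the controls can make $y(t)$ follow any smooth path. To go from $(r_0,y_0)$ to $(r_1,y_1)$, we need a path from $y_0$ to $y_1$ with $\int_0^{t_0}h\dd t=\log(r_0/r_1)$. Lift the angles to $\mathbb R$. The smooth paths with given lifted endpoints form a convex set, on which the integral is continuous and unbounded in both directions. So such a path exists.

In \eqref{B} the controls can make $c_1$ and $c_n$ follow any smooth paths, and $\bc'$ then solves \eqref{interior}. Join the initial and target values of $\bc'$ by a smooth path $v(t)$ with no vanishing component. Every interior mode is adjacent to an end mode, so there are smooth functions $w_1,w_n$ with
$$\dot v=i\nabla H'(v)+2i\sum_{j\in\{1,n\}}w_j\bar v_{j^*}e_{j^*}.$$
Choose $\mu>2\max_j\sup|w_j|$ with $e^{2i\mu t_0}=1$. Then $e^{2i\mu t}v$ has the same endpoints as $v$. It solves \eqref{interior} with $S$ replaced by $\mu$ and $c_j^2$ replaced by $e^{4i\mu t}w_j$.

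Pick smooth functions $a_j>0$ and $b_j\in\C$ with $2a_jb_j=e^{4i\mu t}w_j$ and $a_j^2+|b_j|^2=\mu/2$. Put $c_j=a_je^{ikt}+b_je^{-ikt}$, modified within time $1/k$ of $0$ and $t_0$ so as to take the prescribed endpoint values. As $k\to\infty$, the functions $S$ and $c_j^2$ stay bounded and converge weakly to $\mu$ and $e^{4i\mu t}w_j$. Equation \eqref{interior} is affine in these functions, and $|\dot N|\le4SN$. By the Arzel\`a--Ascoli theorem and uniqueness, $\bc'$ converges uniformly to $e^{2i\mu t}v$. This proves the first claim.

The second claim follows as in \cite{MSH}. By Lemma \ref{brackets}, the density of $P^{t_0/2}$ is bounded below on some product $O\times O'$ of open sets. The function $P^{t_0/2}(\cdot,O)$ is positive and lower semicontinuous, hence bounded below on compact sets.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
For \eqref{A}, take $U$ from Proposition \ref{DA} and any $\alpha\in(0,1)$. Then \eqref{decay} holds by Proposition \ref{sharp}. For \eqref{B}, take $U=U_\beta$ from Proposition \ref{DB} and $\alpha$ small. Then \eqref{decay} holds for each interior mode, by Lemma \ref{face} and Proposition \ref{R}.

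Fix $t_0$ so large that $e^{-\lambda_0t_0}\le1/4$ and Proposition \ref{drift} applies to each of the one or two interior modes. Put
$$V=U+\epsilon\sum_{1<j<n}I_j^{-\alpha}U,$$
with $\epsilon>0$ so small that $2\epsilon C_{t_0}\le1/4$. By Proposition \ref{drift} and \eqref{duhamel},
$$P^{t_0}V\le\tfrac12V+C_0 .$$
The sublevel sets of $V$ are compact in $\Omega$, respectively $\Omega_n$, so they are small by Lemma \ref{small}. Theorem \ref{harris} gives a unique $P^{t_0}$-invariant probability measure $\pi$, and $\pi(V)<\infty$. Each $\pi P^s$ is also $P^{t_0}$-invariant, hence equal to $\pi$. By \eqref{crude}, $P^sV\le CV$ for $s\le t_0$. Therefore
$$|P^tf-\pi(f)|\le Ce^{-\lambda t}V\qquad(|f|\le V,\ t\ge0).$$

For \eqref{A}, $V$ is comparable to $\cV$, which proves the first part of Theorem \ref{T1}. For the second part we may assume $1<p<2$. Integrating \eqref{grow} gives $\pi(r^{-p}\mathbf 1_D)\ge2\pi(r^{-p}\mathbf 1_D)$. Since $\pi(D)>0$ by Lemma \ref{small}, the integral is infinite.

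For \eqref{B}, fix a small $\beta$ and apply the argument to both $U_{\beta/2}$ and $U_{2\beta}$, with $\alpha$ small enough for both. The first gives \eqref{expB}, and the second gives $\pi(\cV_{\alpha,\beta})<\infty$. \qed

\subsection{Proof of Theorem \ref{T3}}
We use the notation of Section \ref{highB}. The slow states have almost all their mass on the modes $3$ and $4$. Put
$$A=I_3+I_4,\qquad R=N-A,\qquad G=H'-N^2/8 .$$
Since $n\ge6$, the modes $2$ and $n-1$ are both counted in $R$.

{\it Step 1: an almost conserved quantity.} Let $d=|I_3-I_4|$. We have
$$\tfrac14(I_3^2+I_4^2)+I_3I_4=\tfrac38A^2-\tfrac18d^2,\qquad I_2I_3+I_4I_5\le\tfrac12R(A+d).$$
The remaining terms of $H'-\frac12N^2$ add up to at least $-\frac12R^2$. Hence
$$G\ge\tfrac38(A+R)^2-\tfrac38A^2+\tfrac18d^2-\tfrac12R(A+d)-\tfrac12R^2\ge\tfrac14NR-\tfrac78R^2 .$$
In particular, $G\ge NR/8$ when $R\le N/10$.

The first two terms on the right of \eqref{interior} preserve both $G$ and $N$. Moreover $|\nabla_lG|\le CN|c_l|$ for each interior $l$. So, while $R\le N/10$,
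\begin{equation}\label{GN}
|\dot G|\le CNRS\le C_1SG,\qquad|\dot N|\le4RS .
\end{equation}

{\it Step 2: the end modes stay small.} Let $N_0$ be large and $t=N_0^3$. Let $\tau$ be the exit time from $\{R<1,\ |N-N_0|<N_0/2\}$. In this set $R\le N/10$, and by \eqref{H},
$$\cL S\le4\gamma(T_1+T_n)-2\gamma MS+4(1+\gamma)RS\le C-\tfrac12\gamma N_0S .$$
If $S\le1$ initially, then $\E\int_0^{t\wedge\tau}S\dd s\le C_2N_0^2$. So the event
$$\mathcal E=\Big\{\int_0^{t\wedge\tau}S\dd s\le4C_2N_0^2\Big\}$$
has probability at least $3/4$.

{\it Step 3: conclusion.} Let $\bc^*$ be the interior configuration with $c_3=\sqrt{N_0/2}$, $c_4=ic_3$ and all other entries zero. Then $G(\bc^*)=0$. Put $L=(4C_1C_2+1)N_0^2$ and
$$D=\{\bc\in\Omega_n:\ S\le1,\ |\bc'-\bc^*|\le e^{-L}\}.$$
On $D$ we have $G\le CN_0^{3/2}e^{-L}$. Start from $x\in D$. On $\mathcal E$, up to time $t\wedge\tau$, \eqref{GN} gives $G\le CN_0^{3/2}e^{-N_0^2}$. It follows that $R\le8G/N\le e^{-N_0}$, and then that $|N-N_0|\le1$. Hence $\tau>t$ on $\mathcal E$, and
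$$P^t(x,\{N\ge N_0/2\})\ge3/4 .$$
For large $N_0$ we have $\pi(N\ge N_0/2)\le1/4$. Therefore $\|P^t(x,\cdot)-\pi\|_{TV}\ge1/2$ for every $x\in D$.

On $D$ we have $H\le CN_0^2$. The set $D$ contains a point whose interior modes all have modulus at least $e^{-L}/n$, and at that point $\cV_{\alpha,\beta}\le e^{CN_0^2}$. The Lebesgue measure of $D$ is at least $e^{-CN_0^2}$, so the same holds for its Gibbs measure, with a larger $C$. Since $N_0^2=t^{2/3}$, both assertions follow. \qed

\section{Discussion and future work}
For the three-mode model of \cite{HLNS}, the NESS exists, is unique and attracts exponentially for all temperatures and damping strengths. With Langevin baths the same is true for three and four modes. By Theorem \ref{T3}, a theory of long chains must allow for slower rates.

Two problems remain open. The first is the chain of five modes. There the solution concentrated on $c_3$ does not drive the end modes, so Step 1 of Lemma \ref{second} fails. That solution is unstable, unlike the two-mode state behind Theorem \ref{T3}, so exponential convergence may still hold. The second is the existence of a NESS for long chains with $T_1\ne T_n$. This seems to require quantitative information on how slowly a large interior excitation loses its energy.

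\end{document}
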